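# Bogoliubov theory to all orders for the Nelson and Fröhlich models without ultraviolet cutoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ bosons coupled with strength $N^{-1/2}$ to a quantized scalar field in three dimensions. We prove that the many-body dynamics has a norm expansion to all orders in $N^{-1/2}$, uniformly in the ultraviolet cutoff. In particular, the expansion holds for the renormalized Nelson model, massive or massless, and for the Fröhlich model. At leading order it improves the known errors $N^{-1/4}\sqrt{\log N}$ and $N^{-1/8}$ to $N^{-1/2}$, which we show is sharp. The remainders obey factorial bounds, and a suitable truncation of the series has error $O(\exp(-cN^{1/5}))$.

## 1. Introduction

### 1.1 Previous results

Falconi, Leopold, Mitrouskas and Petrat [FLMP] expanded the mean-field dynamics of the Nelson model to all orders in $N^{-1/2}$, following the treatment of pair interactions in [BPPS]. They need a square-integrable form factor, and their bounds diverge when the cutoff is removed.

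Without cutoff, the mean-field limit of the Nelson model was established in [AF]. To my knowledge, the best norm approximations are the following. Here $L^2_\sigma$ has norm $\|(1+k^2)^{\sigma/2}\cdot\|_2$.

| Model | Order | Norm error | Classical data |
|---|---|---|---|
| Nelson, fixed cutoff [FLMP] | any number $R$ of terms | $N^{-R/2}$ | $H^2\times L^2_1$ |
| Fröhlich, no cutoff [L] | leading term | $N^{-1/8}$ | $H^3\times L^2_2$ |
| Renormalized massive Nelson [FLLM] | leading term | $N^{-1/4}\sqrt{\log N}$ | $H^3\times L^2_{5/2}$ |

We obtain the error $N^{-R/2}$ for every $R$ without cutoff, for classical data in $H^s\times L^2_{s/2}$ with any $s>0$.

### 1.2 Setting

Let $\mathfrak h=L^2(\mathbb R^3)$, let $\mathcal F$ be its bosonic Fock space, and let $\mathcal G=\mathcal F\otimes\mathcal F$, with vacuum $\Omega$. The first factor describes particles, with operators $b_x$ and $\mathcal N_b$. The second describes the field, with operators $a_k$ and $\mathcal N_a$. Put
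$$\mathcal N=\mathcal N_a+\mathcal N_b,\qquad T=d\Gamma_b(-\Delta)+d\Gamma_a(\omega),\qquad \mathcal E=1+\mathcal N+T.$$
Let $\mathcal G_n$ be the subspace $\{\mathcal N\le n\}$, and let $\mathcal H_N=\mathfrak h^{\otimes_sN}\otimes\mathcal F$. We write
$$\varepsilon=N^{-1/2},\qquad \Phi(f)=a(f)+a^*(f),\qquad W(f)=e^{a^*(f)-a(f)}.$$

**Assumption (A).** The dispersion $\omega$ is radial and nondecreasing in $|k|$, with $0<\omega(k)\le C(1+|k|)$ for $k\ne0$. The form factor $v$ is real and even, and
$$v/\sqrt\omega\in L^2(\{|k|\le1\}),\qquad v(k)^2\le C\,\omega(k)|k|^{-2}\quad\text{for }|k|\ge1.$$

This covers the Nelson model, where $\omega=\sqrt{k^2+m^2}$ with $m\ge0$ and $v=\omega^{-1/2}$. It also covers the Fröhlich model, where $\omega=1$ and $v=|k|^{-1}$. In both cases $v$ may be multiplied by any bounded real even function. Note that (A) implies $\omega\ge c>0$ and $v^2\le C/|k|$ for $|k|\ge1$.

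For $\Lambda\in[e,\infty]$ let $G_x(k)=v(k)1_{|k|\le\Lambda}e^{-ikx}$. We often suppress $\Lambda$ in the notation. For finite $\Lambda$, the operator
$$H_N^\Lambda=T+\varepsilon\sum_{j=1}^N\Phi(G_{x_j})+E_\Lambda,\qquad E_\Lambda=\int_{|k|\le\Lambda}\frac{v(k)^2}{k^2+\omega(k)}\,dk,$$
is self-adjoint on $D(T)\cap\mathcal H_N$. The renormalized Hamiltonian $H_N^\infty$ generates the strong limit of $e^{-itH_N^\Lambda}$ as $\Lambda\to\infty$; see [N] and Lemma 8 below.

The mean-field equations are
$$i\partial_tu_t=h_tu_t,\qquad i\partial_t\alpha_t=\omega\alpha_t+\rho_t,\tag{1.1}$$
where
$$h_t=-\Delta+\phi_t-\mu_t,\quad \phi_t(x)=2\operatorname{Re}\langle G_x,\alpha_t\rangle,\quad \rho_t=\int|u_t(x)|^2G_x\,dx,\quad \mu_t=\operatorname{Re}\langle\rho_t,\alpha_t\rangle.$$

**Assumption (D).** The initial data $(u,\alpha)$ satisfy $\|u\|=1$, $u\in H^s$ and $(1+\omega)^{s/2}\alpha\in L^2$ for some $s\in(0,1]$.

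Let $q_t=1-|u_t\rangle\langle u_t|$. The $N$-th tensor power of the isometry $f\mapsto\langle u_t,f\rangle\oplus q_tf$, followed by the identification $(\mathbb C\oplus\mathfrak h)^{\otimes_sN}\cong\bigoplus_{k\le N}\mathfrak h^{\otimes_sk}$, gives an isometry $J_{u_t}:\mathcal H_N\to\mathcal G$. This is the excitation map of [LNSS]. As in [FLMP], put
$$X_t=J_{u_t}W(\sqrt N\alpha_t)^*,\qquad F_N^\Lambda(t)=X_te^{-itH_N^\Lambda}X_0^*.$$
Then $X_t^*X_t=1$ and $X_tX_t^*=\Gamma(q_t)1_{\mathcal N_b\le N}$, where $\Gamma(q_t)$ acts on the first factor. Also $X_0^*\Omega=u^{\otimes N}\otimes W(\sqrt N\alpha)\Omega$.

For finite $\Lambda$ set $\widetilde G_{t,x}=G_x-\rho_t$ and
$$\mathcal A_t=\int u_t(x)\,b_x^*\,\Phi(\widetilde G_{t,x})\,dx.$$
Write $\sqrt{1-x}=\sum_{j\ge0}\nu_jx^j$ and define, for $j\ge1$,
$$\begin{aligned}
\mathbb H_0&=d\Gamma_b(h_t)+d\Gamma_a(\omega)+\mathcal A_t+\mathcal A_t^*+E_\Lambda,&\qquad \mathbb H_1&=d\Gamma_b\big(q_t\Phi(\widetilde G_{t,\cdot})q_t\big),\\
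\mathbb H_{2j}&=\nu_j(\mathcal A_t\mathcal N_b^j+\mathcal N_b^j\mathcal A_t^*),& \mathbb H_{2j+1}&=0.
\end{aligned}$$
For $\xi\in\bigcup_n\mathcal G_n$, let $U_\ell^\Lambda(t)\xi=\chi_\ell(t)$ be the solution of
$$i\partial_t\chi_\ell=\sum_{j=0}^\ell\mathbb H_j(t)\chi_{\ell-j},\qquad \chi_0(0)=\Gamma(q_0)\xi,\qquad \chi_\ell(0)=0\quad(\ell\ge1).\tag{1.2}$$
Apart from the phase $e^{-itE_\Lambda}$, this is the hierarchy of [FLMP]. The operators $U_\ell^\Lambda$ do not depend on $N$.

### 1.3 Results

Fix $t_0>0$ and an arbitrarily small $\gamma>0$. Let $I=[0,t_0]$; negative times are treated in the same way. Throughout, constants depend only on $\omega,v,u,\alpha,s,t_0,\gamma$. With the convention $0^0=1$, put
$$\|\xi\|_{[\ell]}=\|(\mathcal N+\ell)^{3\ell/2}\mathcal E^\gamma\xi\|.$$

**Theorem A.** *Assume (A) and (D). There are $C,\delta_0>0$ such that the following holds for all $t\in I$.*

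(i) *For each $\ell\ge0$, the operators $U_\ell^\Lambda(t)$ extend by continuity to all $\xi$ with $\|\xi\|_{[\ell]}<\infty$, and $U_\ell^\infty(t)\xi=\lim_{\Lambda\to\infty}U_\ell^\Lambda(t)\xi$ exists. For finite $\Lambda$,*
$$\|U_\ell^\Lambda(t)\xi\|+\Lambda^{\delta_0}\|U_\ell^\Lambda(t)\xi-U_\ell^\infty(t)\xi\|\le C(C\ell)^\ell\|\xi\|_{[\ell]}.$$

(ii) *For all $N,R\ge1$ and all $\Lambda\in[e,\infty]$, including $\Lambda=\infty$,*
$$\Big\|F_N^\Lambda(t)\xi-\sum_{\ell<R}N^{-\ell/2}U_\ell^\Lambda(t)\xi\Big\|\le\Big(\frac{CR}{\sqrt N}\Big)^R\|\xi\|_{[R]}.$$
*Consequently,*
$$\Big\|e^{-itH_N^\Lambda}X_0^*\xi-X_t^*\sum_{\ell<R}N^{-\ell/2}U_\ell^\Lambda(t)\xi\Big\|_{\mathcal H_N}\le\Big(\frac{CR}{\sqrt N}\Big)^R\|\xi\|_{[R]}.\tag{1.3}$$

Part (i) says that the single constant $E_\Lambda$ renormalizes every order of (1.2). Under the hypotheses of [FLLM], $U_0^\infty$ agrees on $\Gamma(q_0)\mathcal G$ with the renormalized Bogoliubov evolution constructed there, up to the choice of an additive constant in the energy. Indeed, both are the limit of $F_N^\infty$.

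By linearity, the theorem also covers initial states $X_0^*\sum_{j<R}\varepsilon^j\xi_j+O(\varepsilon^R)$ with $\|\xi_j\|_{[R]}\le C$, as in [FLMP, Theorem 2.5]. The coefficients are then $\sum_{j\le\ell}U^\Lambda_{\ell-j}\xi_j$.

**Corollary B.** *The following hold uniformly in $t\in I$ and $\Lambda\in[e,\infty]$.*

(i) *Let $\xi\in D(e^{\kappa\mathcal N})\cap D(\mathcal E^\kappa)$ for some $\kappa>0$, for example $\xi=\Omega$. There are $c,C>0$, depending also on $\xi$, such that for $R=\lceil cN^{1/5}\rceil$ the left side of (1.3) is at most $C\exp(-cN^{1/5})$.*

(ii) *The trace-one, one-particle density matrix $\gamma_N(t)$ of $e^{-itH_N^\Lambda}(u^{\otimes N}\otimes W(\sqrt N\alpha)\Omega)$ satisfies*
$$\operatorname{tr}\big|\gamma_N(t)-|u_t\rangle\langle u_t|\big|\le C/N.$$

The earlier rates for this density matrix without cutoff are $N^{-1/4}$ for dressed product states in the Nelson model [FLLM], and $N^{-1/2}$, in a Sobolev trace norm, for the Fröhlich model [L].

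**Proposition C (sharpness).** *Let $v\ne0$ and $\Lambda=\infty$. There is $\xi\in\mathcal G_2\cap D(\mathcal E)$ such that, for all small $t>0$,*
$$\lim_{N\to\infty}\sqrt N\,\big\|e^{-itH_N^\infty}X_0^*\xi-X_t^*U_0^\infty(t)\xi\big\|>0.$$

Unlike [FLMP, L, FLLM], we do not track the growth of the constants in $t_0$. The weight $\mathcal E^\gamma$ is not needed in [FLMP]. I do not claim that the exponent $1/5$ is optimal.

### 1.4 Method

The proof has three steps.

1. A space-time smoothing estimate shows that each order of (1.2) costs only one factor $\log\Lambda$ (Sections 2 and 3).
2. Removing the cutoff from the exact dynamics costs at most a fixed power of $N$ times a negative power of $\Lambda$ (Section 4).
3. The expansions at cutoffs $e^{j-1}$ and $e^j$ therefore agree up to $e^{-cj}$ at many values of $N$ that are polynomial in $j$. Polynomial interpolation in $N^{-1/2}$ shows that their coefficients are close. Summing over $j$ proves the theorem with no logarithmic loss (Section 5).

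The third step makes it unnecessary to exhibit the cancellation of divergences order by order.

## 2. One-particle estimates

Write $\|f\|_*=\|f\|_2+\|f\|_6$. For $g\in L^2$, consider the function $x\mapsto\langle G_x,g\rangle$. Its part with $|k|\le1$ lies in $L^\infty$, and the rest lies in $H^{1/2}\subset L^3$. By Hölder's inequality and duality, uniformly in $\Lambda$,
$$\|\langle G_\cdot,g\rangle f\|\le C\|g\|\,\|f\|_*,\qquad \Big\|\int f_1(x)f_2(x)G_x\,dx\Big\|\le C\|f_1\|\,\|f_2\|_*.\tag{2.1}$$

Let $\mathcal S(I)=C(I;L^2)\cap L^2(I;L^6)$, which embeds in $L^{8/3}(I;L^4)$. By the Strichartz estimates [KT], the solution of $(i\partial_t+\Delta)f=f_1+f_2$ satisfies
$$\|f\|_{\mathcal S}\le C\big(\|f(0)\|+\|f_1\|_{L^1L^2}+\|f_2\|_{L^{8/5}L^{4/3}}\big).$$

**Lemma 1.** *For $\Lambda\in[e,\infty]$, (1.1) has a unique mild solution in $\mathcal S(I)\times C(I;L^2)$. With $m_t=\|u_t\|_*$, it satisfies $\|u_t\|=1$, $\|\alpha_t\|\le C$, $\|m\|_{L^2(I)}\le C$, and*
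$$\|u^\Lambda-u^\infty\|_{\mathcal S(I)}+\sup_{t\in I}\|\alpha_t^\Lambda-\alpha_t^\infty\|\le C\Lambda^{-1/2}.\tag{2.2}$$
*For finite $\Lambda$, the unitary propagator $V_t$ of $h_t$, with $V_0=1$, satisfies*
$$\int_I\|V_tf\|_*^2\,dt\le C\|f\|^2.\tag{2.3}$$

*Proof.* We first omit $\mu_t$, which only changes the phase of $u_t$. On an interval $I'=[t_1,t_2]$ of length at most one, (2.1) gives
$$\|\phi u\|_{L^1L^2}\le C|I'|^{1/2}\|\alpha\|_{L^\infty L^2}\|u\|_{\mathcal S},\qquad \|\rho\|_{L^1L^2}\le C|I'|^{1/2}\|u\|_{\mathcal S}^2,$$
and the corresponding bilinear bounds for differences. The contraction principle yields a unique solution when $|I'|=c(1+\|\alpha_{t_1}\|)^{-2}$, with $\|u\|_{\mathcal S(I')}\le C$. The $L^2$ norm of $u_t$ is conserved because $\phi_t$ is real.

We iterate as in [CHT]. On $I'$ the norm $\|\alpha_t\|$ increases by at most $C|I'|^{1/2}$, so $(1+\|\alpha_t\|)^2$ increases by at most a constant. The $j$-th interval therefore has length at least $c/j$. A number of intervals independent of $\Lambda$ covers $I$. The same estimate for the linear equation gives (2.3).

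For (2.2), use $\|v1_{|k|>\Lambda}\|_\infty\le C\Lambda^{-1/2}$. The equations for the differences contain two additional sources. The first is $u_t$ times a potential of $L^2$ norm $O(\Lambda^{-1/2})$, so it is $O(\Lambda^{-1/2})$ in $L^{8/5}L^{4/3}$. The second has $L^2$ norm at most $C\Lambda^{-1/2}\|u_t\|_4^2$, so it is $O(\Lambda^{-1/2})$ in $L^1L^2$. The contraction estimate on successive intervals gives (2.2).

These bounds also give $\|\rho^\Lambda-\rho^\infty\|_{L^1L^2}+\|\mu^\Lambda-\mu^\infty\|_{L^1}\le C\Lambda^{-1/2}$. Hence (2.2) persists when the phase is restored. ∎

Until the end of Section 3, $\Lambda$ is finite and $L=\log\Lambda\ge1$. Define operators from $L^2(\mathbb R^3_x\times\mathbb R^3_k)$ to $L^2(\mathbb R^3_x)$ by
$$(y_t\psi)(x)=\big\langle\widetilde G_{t,x},(q_t\psi)(x,\cdot)\big\rangle,\qquad S_t=y_t\,(V_t\otimes e^{-it\omega}).$$
Since $\|G_x\|\le C\Lambda$, we have $\|S_t\|\le C\Lambda$. After integration in time the cutoff disappears from this bound. This is smoothness in the sense of Kato [K], and the proof is of the kind used for bilinear space-time estimates [KM].

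**Lemma 2.** $\displaystyle\int_I\|S_t\psi\|^2dt\le C\|\psi\|^2$.

*Proof.* Let $(y\psi)(x)=\langle G_x,\psi(x,\cdot)\rangle$ and $h^{(2)}=-\Delta_x+\omega(k)$. We first show that
$$\int_I\|ye^{-ith^{(2)}}\psi\|^2dt\le C\|\psi\|^2.\tag{2.4}$$
The part $|k|\le1$ of $y$ is uniformly bounded. For the remaining part, the Fourier transform in $x$ at momentum $P$ is
$$\int_{1<|k|\le\Lambda}v(k)e^{-ite_P(k)}\hat\psi(P-k,k)\,dk,\qquad e_P(k)=(P-k)^2+\omega(k).\tag{2.5}$$
For $P\ne0$, polar coordinates show that the image of the measure $|k|^{-1}dk$ under $e_P$ has density
$$\lambda\longmapsto\frac\pi{|P|}\,\Big|\big\{r>0:\ |\lambda-P^2-r^2-\omega(r)|\le2|P|r\big\}\Big|.$$
If $r_1<r_2$ belong to this set, monotonicity of $\omega$ gives $r_2^2-r_1^2\le2|P|(r_1+r_2)$. Thus the set has diameter at most $2|P|$, and the density is at most $2\pi$.

It follows that $\int_{|k|>1}v(k)^2|\hat\theta(e_P(k))|^2dk\le C\|\theta\|^2$ for $\theta\in C_c^\infty(\mathbb R)$. Test (2.5) against $\theta(t)$ and apply Cauchy–Schwarz in $k$. This bounds the squared $L^2(dt)$ norm of (2.5) by $C\int|\hat\psi(P-k,k)|^2dk$. Integration over $P$ proves (2.4).

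Next, ignoring the scalar phase due to $\mu_t$, Duhamel's formula, Minkowski's inequality and (2.4) give
$$\|y(V_t\otimes e^{-it\omega})\psi\|_{L^2(I)}\le C\|\psi\|+C\int_I\|(\phi_\tau V_\tau\otimes1)\psi\|\,d\tau\le C\|\psi\|.$$
The last step uses Cauchy–Schwarz in $\tau$, and then (2.1) and (2.3) for each fixed $k$. Finally, (2.1) gives
$$\|y_t-y\|\le\|y(1-q_t)\|+\|\rho_t\|\le Cm_t,$$
which is bounded in $L^2(I)$. ∎

For a Hilbert-space-valued function on $I$, put
$$\|\Theta\|_{C^{1/2}}=\sup_t\|\Theta(t)\|+\sup_{t\ne t'}\frac{\|\Theta(t)-\Theta(t')\|}{|t-t'|^{1/2}}.$$
The next lemma is a Rademacher–Menshov argument. Compare the logarithmic interpolation in [HHK].

**Lemma 3.** *For any Hilbert space $\mathcal K$ and any $\Theta:I\to L^2(\mathbb R^6)\otimes\mathcal K$,*
$$\|(S_t\otimes1)\Theta(t)\|_{L^2(I)}\le CL\,\|\Theta\|_{C^{1/2}}.$$

*Proof.* Expansion in a basis of $\mathcal K$ shows that Lemma 2 holds for $S_t\otimes1$. Normalize $\|\Theta\|_{C^{1/2}}=1$. Let $\Theta_j$ be the step function that takes the left endpoint values of $\Theta$ on the partition of $I$ into $2^j$ equal intervals.

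The difference $\Theta_{j+1}-\Theta_j$ is constant on each of $2^{j+1}$ intervals, with values of norm at most $C2^{-j/2}$. Applying Lemma 2 on each interval gives
$$\|(S\otimes1)(\Theta_{j+1}-\Theta_j)\|_{L^2(I)}\le C.$$
The same bound holds for $\Theta_0$. Also $\|(S\otimes1)(\Theta-\Theta_j)\|_{L^2(I)}\le C\Lambda2^{-j/2}$. Sum up to the first $j$ with $2^j\ge\Lambda^2$. ∎

## 3. The expansion at a finite cutoff

Let $\mathsf V_t=V_t\oplus e^{-it\omega}$ on $\mathfrak k=\mathfrak h\oplus\mathfrak h$. We identify $\mathcal G$ with the Fock space over $\mathfrak k$ and put $\mathbb V_t=\Gamma(\mathsf V_t)$. Evolution equations on $\mathcal G$ are understood in the interaction picture given by $\mathbb V_t$. Call a path $\zeta$ *regular* if $\mathbb V_t^*\zeta(t)$ is $C^1$ with values in every $D(\mathcal N^p)$.

In this picture $\mathbb H_0-E_\Lambda$ is quadratic, with Hilbert–Schmidt kernels that depend continuously on $t$. We use the standard fact that such a generator has a unitary propagator, which is strongly continuous on every $D(\mathcal N^p)$ and implements the linear Heisenberg equations; see [GV1] and [FLMP, Sections 3.1 and 4]. Denote the propagator of $\mathbb H_0$ by $\mathbb U_t$.

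By Duhamel's formula, the solutions $\chi_\ell$ of (1.2) are regular. Since $\int|u_t|^2\widetilde G_{t,x}\,dx=0$, the operators $\mathcal A_t,\mathcal A_t^*,\mathbb H_1,\mathcal N_b$ all commute with $\Gamma(q_t)=\mathbb V_t\Gamma(q_0)\mathbb V_t^*$. Hence $\Gamma(q_t)\chi_\ell(t)=\chi_\ell(t)$.

### 3.1 The exact generator

For a self-adjoint one-body operator $O$ with $\langle u_t,Ou_t\rangle=0$, the substitution rules for the excitation map [LNSS, Proposition 4.2] give
$$\sum_{j=1}^NO_j\,J_{u_t}^*=J_{u_t}^*\Big[\big(b^*(Ou_t)\sqrt{(N-\mathcal N_b)_+}+\text{h.c.}\big)+d\Gamma_b(q_tOq_t)\Big].\tag{3.1}$$
As in [FLMP], put
$$\mathbb H=\mathbb H_0+\varepsilon\mathbb H_1+\Big[\mathcal A_t\big(\sqrt{(1-\varepsilon^2\mathcal N_b)_+}-1\big)+\text{h.c.}\Big].$$
The following computation is that of [LNS] and [FLMP, Appendix A], arranged so that it needs no smoothness of $(u,\alpha)$.

**Lemma 4.** *For every regular path $\zeta$,*
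$$\|e^{-itH_N^\Lambda}X_0^*\zeta(0)-X_t^*\zeta(t)\|\le\int_0^t\|(i\partial_\tau-\mathbb H(\tau))\zeta(\tau)\|\,d\tau.$$

*Proof.* Let $\Psi=X_t^*\zeta$ and $W_t=W(\sqrt N\alpha_t)$. Since $u_t=V_tu$,
$$e^{itT}\Psi=W(\sqrt Ne^{it\omega}\alpha_t)\,(e^{-it\Delta}V_t)^{\otimes N}J_u^*\,\mathbb V_t^*\zeta.$$
Here $e^{it\omega}\alpha_t$ is $C^1$ in $L^2$, and $e^{-it\Delta}V_t$ is strongly $C^1$. On $D(\mathcal N^{1/2})$ we have
$$i\partial_tW(f)=W(f)\big(\Phi(i\dot f)+\operatorname{Re}\langle i\dot f,f\rangle\big).$$
Differentiating, we find in the mild sense
$$(i\partial_t-T)\Psi=W_t\Big[\sqrt N\Phi(\rho_t)+\sum_j\phi_t(x_j)\Big]J_{u_t}^*\zeta+X_t^*\big(i\partial_t-d\Gamma(h_t\oplus\omega)\big)\zeta,$$
because the two terms $\pm N\mu_t$ cancel. On the other hand,
$$(H_N^\Lambda-T)\Psi=W_t\Big[\varepsilon\sum_j\Phi(G_{x_j})+\sum_j\phi_t(x_j)+E_\Lambda\Big]J_{u_t}^*\zeta.$$
Subtract, and apply (3.1) to the field-valued operator $O=\Phi(\widetilde G_{t,\cdot})$. This gives $(i\partial_t-H_N^\Lambda)\Psi=X_t^*(i\partial_t-\mathbb H)\zeta$. Testing against solutions of the Schrödinger equation with data in $D(T)$ yields Duhamel's formula, and hence the claim. ∎

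### 3.2 Uniform control of the Bogoliubov evolution

Regard the annihilation operator $\mathsf c=(b,a)$ as a map from $\mathcal G$ to $\mathfrak k\otimes\mathcal G$. Define
$$\mathsf c(t)=(b(t),a(t))=(\mathsf V_t^*\otimes\mathbb U_t^*)\,\mathsf c\,\mathbb U_t.$$

**Lemma 5.** *The operator $\mathsf c(t)$ is linear in $\mathsf c$ and $\mathsf c^*$. As an operator from $\mathcal G_n$ to $\mathfrak k\otimes\mathcal G_{n+1}$, it satisfies*
$$\|\mathsf c(t)\|\le C\sqrt{n+1},\qquad \|\mathsf c(t)-\mathsf c(t')\|\le C\sqrt{n+1}\,|t-t'|^{1/2}.\tag{3.2}$$
*For $p\ge0$ and $\zeta\in\mathcal G_n$,*
$$\|(\mathcal N+1)^p\mathbb U_t\zeta\|\le(C(n+p+1))^p\|\zeta\|.\tag{3.3}$$

*Proof.* Write
$$\mathcal A_t=\iint\kappa_t(x,k)b_x^*a_k^*\,dx\,dk+\mathcal B_t,\qquad \mathcal B_t=\iint\sigma_t(x,k)b_x^*a_k\,dx\,dk,$$
where $\kappa_t(x,k)=u_t(x)\widetilde G_{t,x}(k)$ and $\sigma_t(x,k)=u_t(x)\overline{\widetilde G_{t,x}(k)}$. By (2.1), both kernels define operators of norm at most $Cm_t$. As an element of $L^2(\mathbb R^6)$, $\kappa_t=y_t^*u_t$.

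The Heisenberg equations give $\mathsf c(t)=\mathfrak u_t\mathsf c+\mathfrak v_t\mathsf c^*$, with $\mathfrak u_0=1$, $\mathfrak v_0=0$ and
$$i\dot{\mathfrak u}=\mathsf A\mathfrak u+\mathsf K\bar{\mathfrak v},\qquad i\dot{\mathfrak v}=\mathsf A\mathfrak v+\mathsf K\bar{\mathfrak u}.$$
Here a bar denotes complex conjugation of the kernel, and
$$\mathsf A_t=\mathsf V_t^*\begin{pmatrix}0&\sigma_t\\ \sigma_t^*&0\end{pmatrix}\mathsf V_t,\qquad \mathsf K_t=\mathsf V_t^*\begin{pmatrix}0&\kappa_t\\ \kappa_t^{\mathsf T}&0\end{pmatrix}\overline{\mathsf V_t}.$$
Gronwall's lemma gives, in operator norm,
$$\|\mathfrak u_t\|+\|\mathfrak v_t\|\le C,\qquad \|\dot{\mathfrak u}_t\|+\|\dot{\mathfrak v}_t\|\le Cm_t.\tag{3.4}$$

The nonzero blocks of $\mathsf K_t$ have as kernels $S_t^*u_t$ and its transpose. By the dual form of Lemma 2, the operator $\mathsf M(t,t')=\int_{t'}^t\mathsf K_\tau\,d\tau$ satisfies
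$$\|\mathsf M(t,t')\|_{\rm HS}\le C|t-t'|^{1/2}.$$
Integration by parts gives
$$i(\mathfrak v_t-\mathfrak v_{t'})=\int_{t'}^t\mathsf A_\tau\mathfrak v_\tau\,d\tau+\mathsf M(t,t')\bar{\mathfrak u}_t-\int_{t'}^t\mathsf M(\tau,t')\,\partial_\tau\bar{\mathfrak u}_\tau\,d\tau.$$
The Hilbert–Schmidt norm of $\mathfrak v_t$ is finite, since $\Lambda<\infty$. Taking $t'=0$ and using Gronwall's lemma gives $\|\mathfrak v_t\|_{\rm HS}\le C$. Since $\|m\|_{L^2(I)}\le C$, the same identity and (3.4) then give
$$\|\mathfrak u_t-\mathfrak u_{t'}\|+\|\mathfrak v_t-\mathfrak v_{t'}\|_{\rm HS}\le C|t-t'|^{1/2}.$$
On $\mathcal G_n$ one has $\|\mathfrak u\mathsf c+\mathfrak v\mathsf c^*\|\le(\|\mathfrak u\|+\|\mathfrak v\|_{\rm HS})\sqrt{n+1}$. This proves (3.2).

Consequently $\mathbb U_t^*(\mathcal N+1)\mathbb U_t=1+\mathsf c(t)^*\mathsf c(t)$ maps $\mathcal G_n$ to $\mathcal G_{n+2}$ with norm at most $C(n+1)$. Iteration proves (3.3) for integer $p$. Hölder's inequality gives the other values. ∎

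### 3.3 One logarithm per order

For $j\ge1$ define
$$(\mathcal I_j\zeta)(t)=\int_0^t\mathbb U_\tau^*\mathbb H_j(\tau)\mathbb U_\tau\zeta(\tau)\,d\tau.$$

**Lemma 6.** *If $\zeta\in C^{1/2}(I;\mathcal G_n)$, then $\mathcal I_j\zeta$ takes values in $\mathcal G_{n+j+2}$, and*
$$\|\mathcal I_j\zeta\|_{C^{1/2}}\le L\,(C(n+j))^{j/2+1}\|\zeta\|_{C^{1/2}}.$$

*Proof.* The first assertion follows from Lemma 5, because $\mathbb H_j$ has degree at most $j+2$ in creation and annihilation operators.

Define $Y_t=(y_t\otimes1)(1\otimes a)b$, a map from $\mathcal G$ to $\mathfrak h\otimes\mathcal G$. Then
$$(1\otimes\mathbb U_t^*)Y_t\mathbb U_t\zeta(t)=(S_t\otimes1)\Theta(t),\qquad \Theta(t)=(1\otimes a(t))\,b(t)\,\zeta(t).$$
By (3.2), $\|\Theta\|_{C^{1/2}}\le C(n+1)\|\zeta\|_{C^{1/2}}$. Lemma 3 yields
$$\|Y_t\mathbb U_t\zeta(t)\|_{L^2(I)}\le CL(n+1)\|\zeta\|_{C^{1/2}}.\tag{3.5}$$

Each nonzero $\mathbb H_j$ with $j\ge1$ has the form
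$$\mathbb H_j=Z_j^*Y_t+Y_t^*Z_j+B_j.$$
Explicitly, $Z_1=(q_t\otimes1)b$ and $B_1=0$, while
$$Z_{2i}\chi=\nu_i\,u_t\otimes\mathcal N_b^i\chi,\qquad B_{2i}=\nu_i(\mathcal B_t\mathcal N_b^i+\mathcal N_b^i\mathcal B_t^*).$$
We have $|\nu_i|\le1$, and $\mathcal B_t$ is the second quantization of an operator on $\mathfrak k$ of norm at most $Cm_t$. Hence
$$\|Z_j\chi\|\le\|\mathcal N^{j/2}\chi\|,\qquad \|B_j\chi\|\le Cm_t\|\mathcal N^{j/2+1}\chi\|.$$

Let $\eta\in\mathcal G_{n+j+2}$ be a unit vector and let $t'<t$. Then $|\langle\eta,\mathcal I_j\zeta(t)-\mathcal I_j\zeta(t')\rangle|$ is at most
$$\int_{t'}^t\Big(\|Z_j\mathbb U_\tau\eta\|\,\|Y_\tau\mathbb U_\tau\zeta\|+\|Y_\tau\mathbb U_\tau\eta\|\,\|Z_j\mathbb U_\tau\zeta\|+\|B_j\mathbb U_\tau\zeta\|\Big)d\tau.$$
Apply (3.3), and apply (3.5) both to $\zeta$ and to the constant path $\eta$. The $L^2(I)$ norm of the integrand is then at most $L(C(n+j))^{j/2+1}\|\zeta\|_{C^{1/2}}$. Cauchy–Schwarz supplies the factor $|t-t'|^{1/2}$. Since $\mathcal I_j\zeta(0)=0$, the claim follows. ∎

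**Proposition 7.** *There is $C_0$ such that the following holds. Let $n\ge0$, $R\ge1$ and $M=n+R$. As operators on $\mathcal G_n$,*
$$\|(\mathcal N+1)^pU_\ell^\Lambda(t)\|\le(C_0M)^p(C_0LM^{3/2})^\ell\qquad(0\le\ell<R,\ 0\le p\le R+1),\tag{3.6}$$
$$\Big\|F_N^\Lambda(t)-\sum_{\ell<R}\varepsilon^\ell U_\ell^\Lambda(t)\Big\|\le\Lambda\,(C_0\varepsilon LM^{3/2})^R.\tag{3.7}$$

*Proof.* Let $\xi\in\mathcal G_n$ be a unit vector and put $\tilde\chi_\ell=\mathbb U_t^*\chi_\ell$. Then
$$\tilde\chi_0=\Gamma(q_0)\xi,\qquad \tilde\chi_\ell=-i\sum_{j=1}^\ell\mathcal I_j\tilde\chi_{\ell-j}.$$
Since $j+2\le3j$, the path $\tilde\chi_\ell$ takes values in $\mathcal G_{n+3\ell}$. For the same reason, Lemma 6 bounds each $\mathcal I_j$ occurring here by $(CLM^{3/2})^j$. Induction gives $\|\tilde\chi_\ell\|_{C^{1/2}}\le(2CLM^{3/2})^\ell$. Together with (3.3), this proves (3.6).

Since $\sum_{j\ge0}|\nu_j|=2$, treating $x\le1$ and $x\ge1$ separately gives
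$$\Big|\sqrt{(1-x)_+}-\sum_{2j<k}\nu_jx^j\Big|\le2x^{k/2}\qquad(x\ge0,\ k\ge1).$$
With $\|\widetilde G_{t,x}\|\le C\Lambda$ and the usual number operator bounds, it follows that
$$\Big\|\Big(\mathbb H-\sum_{j<k}\varepsilon^j\mathbb H_j\Big)\chi\Big\|\le C\Lambda\varepsilon^k\|(\mathcal N+1)^{k/2+1}\chi\|.$$
For $\zeta=\sum_{\ell<R}\varepsilon^\ell\chi_\ell$, the hierarchy (1.2) gives
$$(i\partial_t-\mathbb H)\zeta=-\sum_{\ell<R}\varepsilon^\ell\Big(\mathbb H-\sum_{j<R-\ell}\varepsilon^j\mathbb H_j\Big)\chi_\ell.$$
Moreover,
$$\|(1-X_tX_t^*)\zeta\|=\|1_{\mathcal N_b>N}\zeta\|\le\varepsilon^R\sum_{\ell<R}\|\mathcal N^{(R-\ell)/2}\chi_\ell\|.$$
Lemma 4 therefore implies
$$\|F_N^\Lambda(t)\xi-\zeta(t)\|\le C\Lambda\varepsilon^R\sum_{\ell<R}\sup_I\|(\mathcal N+1)^{(R-\ell)/2+1}\chi_\ell\|.$$
Now use (3.6) and $(R-\ell)/2+1\le\frac32(R-\ell)$, and enlarge $C_0$. ∎

The prefactor $\Lambda$ in (3.7) will be harmless, because its power does not grow with $R$.

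## 4. Removing the cutoff at fixed $N$

We use the following consequence of the three lines theorem. If $A$ is bounded and $B\ge1$ is self-adjoint, then
$$\|AB^{-\theta}\|\le\|A\|^{1-\theta}\|AB^{-1}\|^\theta\qquad(0\le\theta\le1).\tag{4.1}$$

The next lemma follows Nelson's construction [N] (see also [GW]) and keeps track of the dependence on $N$.

**Lemma 8.** *There is a self-adjoint operator $H_N^\infty$ such that, for $t\in I$,*
$$\big\|(e^{-itH_N^\Lambda}-e^{-itH_N^\infty})(1+T)^{-1/2}\big\|\le CN^4\Lambda^{-1/12}.$$

*Proof.* Write $\|\Psi\|_T=\|(1+T)^{1/2}\Psi\|$. By (A), $\|\omega^{-1/2}G_x\|^2+E_\Lambda\le C\Lambda$. Therefore
$$\pm(H_N^\Lambda-T)\le\tfrac14T+CN\Lambda.\tag{4.2}$$

*Dressing.* For $e\le K\le\Lambda\le\infty$, put
$$\beta=\frac{v\,1_{K<|k|\le\Lambda}}{k^2+\omega},\qquad \mathcal W_\Lambda=W\Big(\varepsilon\sum_j\beta e^{-ikx_j}\Big),\qquad A_j=a(k\beta e^{-ikx_j}),\qquad p_j=-i\nabla_j.$$
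For finite $\Lambda$, the unitary $\mathcal W_\Lambda$ and its inverse preserve $D(T^{1/2})$, and
$$\mathcal W_\Lambda a_k\mathcal W_\Lambda^*=a_k-\varepsilon\sum_j\beta(k)e^{-ikx_j},\qquad \mathcal W_\Lambda p_j\mathcal W_\Lambda^*=p_j+\varepsilon(A_j+A_j^*).$$
Substitution and normal ordering give the form identity $\mathcal W_\Lambda H_N^\Lambda\mathcal W_\Lambda^*=H_N^K+Q_\Lambda$, where
$$Q_\Lambda=\sum_j\Big[2\varepsilon(A_j^*\cdot p_j+p_j\cdot A_j)+\varepsilon^2(A_j^2+A_j^{*2}+2A_j^*\cdot A_j)\Big]+\varepsilon^2\sum_{i\ne j}w(x_i-x_j)$$
and $w(x)=\int(\omega\beta^2-2v\beta)e^{ikx}dk$.

*Form bounds.* Let $\mathcal N_>$ count the field bosons with $|k|\ge1$, so that $\mathcal N_>\le CT$. For $f,g$ supported in $|k|\ge1$,
$$\|a(f)\Psi\|\le C\|\omega^{-1/4}f\|\,\|\Psi\|_T,\qquad |\langle\Psi,a(f)a(g)\Psi\rangle|\le C\|\omega^{-1/4}f\|\,\|\omega^{-1/4}g\|\,\|\Psi\|_T^2.$$
The first bound follows from the usual one with $\omega^{-1/2}f$. For the second, insert $(\mathcal N_>+1)^{\pm1/2}$ and apply Cauchy–Schwarz. Then $2\sqrt{\omega(k)\omega(l)}\le\omega(k)+\omega(l)$ gives
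$$\iint_{|k|,|l|\ge1}\sqrt{\omega(k)\omega(l)}\,\|(\mathcal N_>+1)^{-1/2}a_ka_l\Psi\|^2\,dk\,dl\le\|\Psi\|_T^2.$$
Also $\pm w(x_i-x_j)\le C\|w\|_2(1+T)$, since $H^1\subset L^4$.

We have $|\beta|\le|v|/k^2$ and $|\omega\beta^2-2v\beta|\le2v^2/k^2$. By (A), in $L^2(\{|k|>\Lambda\})$,
$$\big\|\omega^{-1/4}v/|k|\big\|\le C\Lambda^{-1/4},\qquad \|v^2/k^2\|\le C\Lambda^{-3/2},\qquad \|v/k^2\|\le C\Lambda^{-1}.$$
Hence $Q_\infty$ is well defined as a form. For $K\le\Lambda\le\Lambda'\le\infty$,
$$\pm(Q_{\Lambda'}-Q_\Lambda)\le CN\Lambda^{-1/4}(1+T),\qquad \|(\mathcal W_{\Lambda'}-\mathcal W_\Lambda)\Psi\|\le C\sqrt N\Lambda^{-1}\|\Psi\|_T.\tag{4.3}$$
The second bound uses $\|(W(f)-1)\Psi\|\le2\|f\|\,\|(\mathcal N_>+1)^{1/2}\Psi\|$ for $f$ supported in $|k|\ge1$. It also holds for the adjoints.

Choose $K=C_1N^4$ with $C_1$ large. Since $Q_K=0$, (4.2) and (4.3) show that the forms $H_N^K+Q_\Lambda$ define self-adjoint operators $\widetilde H_\Lambda$ for $K\le\Lambda\le\infty$. Their form domain is $D(T^{1/2})$, and with $\lambda=CNK$,
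$$\tfrac12(1+T)\le\widetilde H_\Lambda+\lambda\le CN^5(1+T).\tag{4.4}$$
Set $H_N^\infty=\mathcal W_\infty^*\widetilde H_\infty\mathcal W_\infty$.

*Dynamics.* By (4.4), $\|e^{-it\widetilde H_\Lambda}\psi\|_T^2\le CN^5\|\psi\|_T^2$. Differentiate $\langle e^{-it\widetilde H_\Lambda}\psi,e^{-it\widetilde H_\infty}\psi\rangle$ and use (4.3). This gives
$$\|(e^{-it\widetilde H_\Lambda}-e^{-it\widetilde H_\infty})\psi\|^2\le CN^6\Lambda^{-1/4}\|\psi\|_T^2.\tag{4.5}$$

Put $\Lambda_*=\Lambda^{1/12}$. If $\Lambda_*<K$, the lemma follows from unitarity. Otherwise let $\|\Psi\|_T=1$ and $\psi=\mathcal W_{\Lambda_*}\Psi$. By (4.4) and (4.2),
$$\|\psi\|_T^2\le2\langle\Psi,(H_N^{\Lambda_*}+\lambda)\Psi\rangle\le CN\Lambda_*.$$
In $e^{-itH_N^\Lambda}\Psi=\mathcal W_\Lambda^*e^{-it\widetilde H_\Lambda}\mathcal W_\Lambda\Psi$, replace $\mathcal W_\Lambda\Psi$ by $\psi$, and do the same for $\Lambda=\infty$. By (4.3) this costs $C\sqrt N/\Lambda_*$. By (4.5) and (4.3), the remaining difference is at most
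$$C(N^3\Lambda^{-1/8}+N^3\Lambda^{-1})(N\Lambda_*)^{1/2}\le CN^{7/2}\Lambda^{-1/12}.\qquad∎$$

From now on put $\delta=s/12$.

**Lemma 9.** *For $e\le\Lambda'<\Lambda\le\infty$, $\xi\in D(\mathcal E^{1/2})$ and $\zeta\in D(\mathcal N^{1/2})$,*
$$\|F_N^\Lambda\xi-\zeta\|\le3\|F_N^{\Lambda'}\xi-\zeta\|+CN^5\Lambda'^{-\delta}\|\mathcal E^{1/2}\xi\|+CN\Lambda'^{-1/2}\|(\mathcal N+1)^{1/2}\zeta\|.$$

*Proof.* Let $A=(1-\Delta)^s$. By subadditivity, $(1+T)^s\le1+d\Gamma_b(A)+d\Gamma_a(\omega^s)$. On $\mathcal H_N$,
$$d\Gamma_b(A)\le2N\|u\|_{H^s}^2+2\,d\Gamma_b(q_0Aq_0),$$
$$W(\sqrt N\alpha)^*d\Gamma_a(\omega^s)W(\sqrt N\alpha)\le2N\|\omega^{s/2}\alpha\|^2+2\,d\Gamma_a(\omega^s).$$
The operator $d\Gamma_b(q_0Aq_0)$ commutes with $J_u^*$. Also $q_0Aq_0\le CA$, because $q_0$ is bounded on $H^s$. Thus
$$\|(1+T)^{s/2}X_0^*\xi\|\le C\sqrt N\|\mathcal E^{1/2}\xi\|.$$
Lemma 8 and (4.1) now give
$$\|(e^{-itH_N^\Lambda}-e^{-itH_N^{\Lambda'}})X_0^*\xi\|\le CN^5\Lambda'^{-\delta}\|\mathcal E^{1/2}\xi\|.\tag{4.6}$$

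Let primes refer to the cutoff $\Lambda'$. Since $J_u$ is an $N$-th tensor power, $\|J_{u_t}-J_{u'_t}\|\le3N\|u_t-u_t'\|$. Next, $W(\sqrt N\alpha_t)^*W(\sqrt N\alpha_t')$ equals $W(\sqrt N(\alpha_t'-\alpha_t))$ times a phase whose argument is $O(N\|\alpha_t-\alpha_t'\|)$. By (2.2),
$$\|(X_t-X_t')X_t'^*\zeta\|\le CN\Lambda'^{-1/2}\|(\mathcal N+1)^{1/2}\zeta\|.$$
Up to the error (4.6), the vector $F_N^\Lambda\xi-\zeta$ equals
$$(F_N^{\Lambda'}\xi-\zeta)+(X_t-X_t')X_t'^*(F_N^{\Lambda'}\xi-\zeta)+(X_t-X_t')X_t'^*\zeta.$$
The claim follows. ∎

## 5. Proof of Theorem A

Fix $t\in I$, $n\ge0$ and $\Lambda\in[e,\infty]$. Until Step 5, all operators are restricted to $\mathcal G_n$. Besides the operator norm we use
$$|A|=\|A\mathcal E^{-1/2}\|,\qquad |A|_\theta=\|A\mathcal E^{-\theta/2}\|,\qquad \theta=\min(1,\gamma/16).$$
By (4.1), $|A|_\theta\le\|A\|^{1-\theta}|A|^\theta$.

**Step 1: approximating polynomials.** Choose $c_0\in(0,1]$ with $C_0c_0\le e^{-20/\delta}$. For $j\ge1$ put
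$$\Lambda_j=\min(e^j,\Lambda),\qquad R_j=\lceil\delta j/10\rceil\le j,\qquad r_j=\frac{c_0}{j(n+j)^{3/2}},$$
$$P_j(z)=\sum_{\ell<R_j}z^\ell U_\ell^{\Lambda_j}(t).$$
Set $P_0=0$ and $r_0=\infty$. These polynomials do not depend on $N$.

For complex $|z|\le r_j$, (3.6) gives $\|P_j(z)\|\le2$ and $\|(\mathcal N+1)^{1/2}P_j(z)\|\le C(n+j)^{1/2}$. If $\varepsilon\le r_j$, then $n+j\le N$, and (3.7) gives $\|F_N^{\Lambda_j}-P_j(\varepsilon)\|\le e^{-j}$.

If $\Lambda_j<\Lambda$, apply Lemma 9 with $\Lambda'=e^j$ and $\zeta=P_j(\varepsilon)\xi$. In all cases we obtain
$$|F_N^\Lambda-P_j(\varepsilon)|\le CN^5e^{-\delta j}\qquad\text{whenever }\varepsilon=N^{-1/2}\le r_j.\tag{5.1}$$
This holds trivially for $j=0$ as well.

**Step 2: interpolation in $\varepsilon$.** The polynomial $D_j=P_j-P_{j-1}$ has degree less than $R_j$. Apply (5.1) for $j$ and $j-1$ with $N=k^2$. This gives
$$|D_j(1/k)|\le Cr_j^{-10}e^{-\delta j}\qquad\text{for all integers }k\in[1/r_j,2/r_j].$$
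Since $1/r_j\ge R_j$, this interval contains $R_j$ integers with consecutive gaps $\lfloor1/(r_jR_j)\rfloor\ge1/(2r_jR_j)$. Their reciprocals lie in $[r_j/2,r_j]$ and are at least $r_j/(8R_j)$ apart.

On the disc $|z|\le r_j$, the absolute values of the Lagrange basis polynomials for these nodes therefore sum to at most
$$\sum_{i=0}^{R_j-1}\frac{(16R_j)^{R_j-1}}{i!\,(R_j-1-i)!}\le(32e)^{R_j}\le e^{5R_j}\le e^5e^{\delta j/2}.$$
Hence, on this disc,
$$|D_j(z)|\le Cr_j^{-10}e^{-\delta j/2}\le C(n+1)^{15}e^{-\delta j/4}.$$
Since also $\|D_j(z)\|\le4$, we obtain
$$\sup_{|z|\le r_j}|D_j(z)|_\theta\le d_j:=C(n+1)^{15\theta}e^{-2\delta_0j},\qquad \delta_0=\theta\delta/8.\tag{5.2}$$
In the same way, after enlarging $C$, the bounds (5.1) and $\|F_N^\Lambda-P_j(\varepsilon)\|\le3$ give
$$|F_N^\Lambda-P_j(\varepsilon)|_\theta\le d_{j+1}\qquad\text{if }r_{j+1}<\varepsilon\le r_j,\quad j\ge0.\tag{5.3}$$

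For $\ell\ge1$ we have $j(n+j)^{3/2}\le\ell(n+\ell)^{3/2}(1+j/\ell)^{5/2}$ and $(1+j/\ell)^{5\ell/2}\le C^\ell e^{\delta_0j}$. Therefore, for all $\ell\ge0$ and $j_0\ge1$,
$$\sum_{j\ge j_0}d_jr_j^{-\ell}\le C(C\ell)^\ell(n+\ell)^{3\ell/2}(n+1)^{15\theta}e^{-\delta_0j_0}.\tag{5.4}$$

**Step 3: convergence of the coefficients.** Let $D_{j,\ell}$ be the coefficient of $z^\ell$ in $D_j$. Cauchy's estimate and (5.2) give $|D_{j,\ell}|_\theta\le d_jr_j^{-\ell}$. So $\sum_jD_{j,\ell}$ converges in $|\cdot|_\theta$.

Its $j$-th partial sum is $U_\ell^{\Lambda_j}$ as soon as $R_j>\ell$. For finite $\Lambda$ the sum is therefore $U_\ell^\Lambda$. For $\Lambda=\infty$ we take it as the definition of $U_\ell^\infty$; it is the limit of $U_\ell^{e^j}$, so the definitions for different $n$ agree.

The polynomials $D_j$ belonging to $\Lambda$ and to $\infty$ coincide for $j\le\log\Lambda$. Thus (5.4) gives, for finite $\Lambda$,
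$$|U_\ell^\Lambda|_\theta+\Lambda^{\delta_0}|U_\ell^\Lambda-U_\ell^\infty|_\theta\le C(C\ell)^\ell(n+\ell)^{3\ell/2}(n+1)^{15\theta}.\tag{5.5}$$

**Step 4: the remainder.** Fix $N$ and $R$, and choose $j_*\ge0$ with $r_{j_*+1}<\varepsilon\le r_{j_*}$. Let $D_j^{<R}(z)=\sum_{\ell<R}z^\ell D_{j,\ell}$. Then
$$F_N^\Lambda-\sum_{\ell<R}\varepsilon^\ell U_\ell^\Lambda=\big(F_N^\Lambda-P_{j_*}(\varepsilon)\big)+\sum_{j\le j_*}(D_j-D_j^{<R})(\varepsilon)-\sum_{j>j_*}D_j^{<R}(\varepsilon).$$
We bound the three parts in $|\cdot|_\theta$.

- By (5.3), the first is at most $d_{j_*+1}\le d_{j_*+1}(\varepsilon/r_{j_*+1})^R$.
- For $j\le j_*$, apply the maximum principle to $z^{-R}(D_j-D_j^{<R})(z)$ on $|z|\le r_j$. The $j$-th term is at most $(R+1)d_j(\varepsilon/r_j)^R$.
- For $j>j_*$ we have $\varepsilon>r_j$, so the $j$-th term is at most $R\,d_j(\varepsilon/r_j)^R$.

By (5.4),
$$\Big|F_N^\Lambda-\sum_{\ell<R}\varepsilon^\ell U_\ell^\Lambda\Big|_\theta\le(CR\varepsilon)^R(n+R)^{3R/2}(n+1)^{15\theta}.\tag{5.6}$$

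**Step 5: summing over the number of excitations.** Write $\xi=\sum_{i\ge0}\xi_i$, where $2^i\le\mathcal N+1<2^{i+1}$ on $\xi_i$. Then $\xi_i\in\mathcal G_n$ with $n=2^{i+1}-2$. The operators $\mathcal N$ and $\mathcal E$ commute, $\mathcal E\ge\mathcal N+1$, and $16\theta\le\gamma$. Hence
$$(n+\ell)^{3\ell/2}(n+1)^{15\theta}\|\mathcal E^{\theta/2}\xi_i\|\le C^{\ell+1}2^{-i\theta/2}\|\xi\|_{[\ell]}.$$
Summing (5.5) and (5.6) over $i$ proves (i) and the first bound in (ii). Applying the contraction $X_t^*$ gives (1.3). ∎

## 6. Proofs of the consequences

We first note two facts about $U_0^\Lambda\xi$ for $\xi\in\mathcal G_2\cap D(\mathcal E)$. By (3.3), $\|\mathcal NU_0^\Lambda\xi\|\le C\|\xi\|$. Also, $U_0^\Lambda$ preserves the parity of $\mathcal N$, because $\mathbb H_0$ is quadratic. Both facts pass to the limit $\Lambda=\infty$.

### Proof of Corollary B

(i) Take $\gamma=\kappa/2$. Then
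$$\|\xi\|_{[R]}^2\le\|(\mathcal N+R)^{3R}\xi\|\,\|\mathcal E^\kappa\xi\|\le(CR)^{3R}.$$
The right side of (1.3) is thus at most $(CR^{5/2}N^{-1/2})^R$. For $R=\lceil cN^{1/5}\rceil$, with $c$ small and $N$ large, this is at most $e^{-R}$. The remaining values of $N$ are absorbed into the constant.

(ii) Let $\chi=F_N^\Lambda(t)\Omega$. Theorem A gives $\|\chi-U_0^\Lambda\Omega\|\le C\varepsilon$. Hence the part of $\chi$ with odd $\mathcal N$ has norm $O(\varepsilon)$. Since $\mathcal N_b\le N$ on $\chi$,
$$\|\mathcal N_b^{1/2}\chi\|\le\|\mathcal N^{1/2}U_0^\Lambda\Omega\|+\sqrt N\,\|\chi-U_0^\Lambda\Omega\|\le C.$$
Let $O$ be bounded and self-adjoint with $\langle u_t,Ou_t\rangle=0$. By (3.1),
$$\operatorname{tr}(O\gamma_N)=2\varepsilon\operatorname{Re}\big\langle\chi,b^*(Ou_t)\sqrt{1-\varepsilon^2\mathcal N_b}\,\chi\big\rangle+\varepsilon^2\langle\chi,d\Gamma_b(q_tOq_t)\chi\rangle.$$
The operator in the first term changes parity, so each nonzero contribution to that term contains the odd part of $\chi$. Both terms are therefore $O(\varepsilon^2\|O\|)$. For general $O$, subtract $\langle u_t,Ou_t\rangle$. Duality gives the trace norm bound. ∎

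### Proof of Proposition C

**Choice of $\xi$.** Take $g\in C_c^\infty$ with $vg\ne0$, and let $\varphi(x)=\int v(k)g(k)e^{ikx}dk$. This function is bounded and nonconstant.

There is $f\in H^2$ with $f\perp u$ and $\varphi f\notin\operatorname{span}(u,f)$. Otherwise $q_0\varphi q_0=cq_0$ for some constant $c$, and multiplication by $\varphi-c$ would be a nonzero operator of finite rank, which is impossible. Choose a unit vector $f'\perp u,f$ with $\langle f',\varphi f\rangle\ne0$. Put
$$\xi=b^*(f)a^*(g)\Omega,\qquad \eta=b^*(f')\Omega.$$

The vector $U_0^\infty\xi=\lim_NF_N^\infty\xi$ lies in the range of $\Gamma(q_t)$. Hence
$$\|(1-X_tX_t^*)U_0^\infty\xi\|\le N^{-1}\|\mathcal NU_0^\infty\xi\|\le C/N.$$
By Theorem A with $R=2$, the limit in the proposition equals $\|U_1^\infty(t)\xi\|$. We show that this is positive for small $t$.

**A matrix element of $U_1$.** For finite $\Lambda$,
$$i\langle\mathbb U_t\eta,U_1^\Lambda(t)\xi\rangle=\int_0^t\langle\eta,\mathbb U_\tau^*\mathbb H_1(\tau)\mathbb U_\tau\xi\rangle\,d\tau.\tag{6.1}$$
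Apply Wick's rule. The three vectors $f\oplus0$, $f'\oplus0$ and $0\oplus g$ are mutually orthogonal. So the only contributing pairings join each of the three fields in $\mathbb H_1$ to one of these vectors.

Up to complex conjugation of individual factors, each pairing has the form
$$\int w_1(x)\,\langle\widetilde G_{\tau,x},w_2\rangle\,w_3(x)\,dx,$$
with $w_i=V_\tau q_0z_i(\tau)$ for $i=1,3$ and $w_2=e^{-i\tau\omega}z_2(\tau)$. Each $z_i(\tau)$ is a component of $\mathfrak u_\tau\mathsf e$ or $\mathfrak v_\tau\bar{\mathsf e}$, where $\mathsf e$ is one of the three vectors. By (2.1), the pairing is bounded by
$$C(\|w_1\|_*+m_\tau\|w_1\|)\,\|w_2\|\,\|w_3\|.$$

By (3.4), $\int_0^t\|\dot z_i\|\,d\tau\le Ct^{1/2}\|m\|_{L^2(0,t)}$. Replacing $z_i(\tau)$ by $z_i(0)$ changes $w_i$ by at most this amount in $L^\infty((0,t);L^2)$. By (2.3) and Minkowski's inequality, the same bound holds for the change of $w_1$ in $L^2((0,t);L^6)$. Using Cauchy–Schwarz in $\tau$, we see that these replacements change (6.1) by at most $Ct\|m\|_{L^2(0,t)}$.

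After the replacements, which amount to setting $(\mathfrak u,\mathfrak v)=(1,0)$, the right side of (6.1) becomes
$$\int_0^t\big\langle V_\tau f',\,\langle G_\cdot,e^{-i\tau\omega}g\rangle\,V_\tau f\big\rangle\,d\tau=t\langle f',\varphi f\rangle+o(t).$$
The term containing $\rho_\tau$ has dropped out because $f\perp f'$. The error $o(t)$ is uniform in large $\Lambda$, since $g$ has compact support and $\|V_\tau-e^{i\tau\Delta}\|\le C\tau^{1/2}$ by (2.1) and (2.3).

Let $\Lambda\to\infty$, using (2.2) and Theorem A(i). We obtain
$$\|U_1^\infty(t)\xi\|\ge t\,|\langle f',\varphi f\rangle|-o(t)-Ct\,\|m^\infty\|_{L^2(0,t)}.$$
The last norm tends to zero as $t\to0$. So the right side is positive for all small $t>0$. ∎

## References

[AF] Z. Ammari, M. Falconi, *Bohr's correspondence principle for the renormalized Nelson model*, SIAM J. Math. Anal. 49 (2017), 5031–5095.

[BPPS] L. Boßmann, S. Petrat, P. Pickl, A. Soffer, *Beyond Bogoliubov dynamics*, Pure Appl. Anal. 3 (2021), 677–726.

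[CHT] J. Colliander, J. Holmer, N. Tzirakis, *Low regularity global well-posedness for the Zakharov and Klein–Gordon–Schrödinger systems*, Trans. Amer. Math. Soc. 360 (2008), 4619–4638.

[FLLM] M. Falconi, J. Lampart, N. Leopold, D. Mitrouskas, *Renormalized Bogoliubov theory for the Nelson model*, Ann. Inst. H. Poincaré C 43 (2026), 927–1001; arXiv:2305.06722.

[FLMP] M. Falconi, N. Leopold, D. Mitrouskas, S. Petrat, *Bogoliubov dynamics and higher-order corrections for the regularized Nelson model*, arXiv:2110.00458.

[GV1] J. Ginibre, G. Velo, *The classical field limit of scattering theory for non-relativistic many-boson systems. I*, Commun. Math. Phys. 66 (1979), 37–76.

[GW] M. Griesemer, A. Wünsch, *On the domain of the Nelson Hamiltonian*, J. Math. Phys. 59 (2018), 042111.

[HHK] M. Hadac, S. Herr, H. Koch, *Well-posedness and scattering for the KP-II equation in a critical space*, Ann. Inst. H. Poincaré C 26 (2009), 917–941.

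[K] T. Kato, *Wave operators and similarity for some non-selfadjoint operators*, Math. Ann. 162 (1966), 258–279.

[KM] S. Klainerman, M. Machedon, *Space-time estimates for null forms and the local existence theorem*, Comm. Pure Appl. Math. 46 (1993), 1221–1268.

[KT] M. Keel, T. Tao, *Endpoint Strichartz estimates*, Amer. J. Math. 120 (1998), 955–980.

[L] N. Leopold, *Norm approximation for the Fröhlich dynamics in the mean-field regime*, arXiv:2207.01598.

[LNS] M. Lewin, P. T. Nam, B. Schlein, *Fluctuations around Hartree states in the mean-field regime*, Amer. J. Math. 137 (2015), 1613–1650.

[LNSS] M. Lewin, P. T. Nam, S. Serfaty, J. P. Solovej, *Bogoliubov spectrum of interacting Bose gases*, Comm. Pure Appl. Math. 68 (2015), 413–471.

[N] E. Nelson, *Interaction of nonrelativistic particles with a quantized scalar field*, J. Math. Phys. 5 (1964), 1190–1197.
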